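\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\cov}[1]{\xRightarrow{\,#1\,}}
\newcommand{\code}[1]{\langle #1\rangle}
\newcommand{\myparagraph}[1]{\medskip\noindent\textbf{#1.}}

\title{Undecidability of Bounded Ambiguity for VASS Languages\\ without Pumping}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper gives a short proof of a theorem of Czerwi\'nski and Orlikowski on
Vector Addition Systems with States (VASSs): for every class lying between the
regular languages and the languages of boundedly-ambiguous VASSs, membership of
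a given $1$-VASS language in the class is undecidable. The original proof rests
on a long analysis of loops in the runs of a $k$-ambiguous VASS. We replace this
analysis by a lower bound on the number of accepting runs, which holds in every
VASS and needs only monotonicity, Dickson's Lemma and a passage to a
subsequence. The bound also simplifies the reduction from lossy counter
machines.
\end{abstract}

\section{Introduction}

Bounding the number of accepting runs is a classical compromise between
determinism and nondeterminism. A system is $k$-ambiguous if no word has more
than $k$ accepting runs, and boundedly-ambiguous if this holds for some $k$. For
Vector Addition Systems with States (VASSs) accepting by states the restriction
pays off. Language equivalence is undecidable already in dimension
one~\cite{HMT13}, but it is decidable for $k$-ambiguous VASSs of any
dimension~\cite{CH25}.

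One would therefore like to know whether the nondeterminism of a given VASS can
be reduced. For one-dimensional VASSs it is undecidable whether there is an
equivalent finite automaton (see~\cite{VV81} and~\cite[Section~8]{CL19}), and
Almagor and Yeshurun~\cite{AY22} proved the same for equivalent deterministic
$1$-VASSs. Czerwi\'nski and Orlikowski found a common generalisation, which also
covers deterministic, unambiguous and $k$-ambiguous VASSs of any dimension.

\begin{theorem}[{\cite[Theorem~1]{CO25}}]\label{thm:main}
Let $\C$ be a class of languages such that every regular language is in $\C$
and every language in $\C$ is recognised by a boundedly-ambiguous VASS. Then it
is undecidable, given a $1$-VASS $V$ accepting by states, whether $L(V)\in\C$.
\end{theorem}

The difficulty lies in showing that a particular language has no $k$-ambiguous
VASS, whatever the dimension. In~\cite{CO25}, which contains the only proof we
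know of, this takes the whole appendix. Loops are found with a variant of the
Karp--Miller tree, runs are decomposed into iterated loops, and three separate
pumping constructions are carried out, each producing $k+1$ runs over one word.

\myparagraph{Our contribution}
We give a new proof of Theorem~\ref{thm:main}, in which no loop is found or
pumped. Our tool is Lemma~\ref{lem:ties}. Consider words made of several
factors, each of which depends on an index. If a VASS rejects when the indices
strictly increase, but accepts when there is a tie at any one of $k+1$ places,
then it has $k+1$ accepting runs over a word in which all the indices are equal.
The factors can be arbitrary words. Thanks to this, the reduction needs neither
the modification of the lossy counter machine nor the closure properties used
in~\cite{CO25}. The separation lemma of~\cite{CO25} also follows at once
(Corollary~\ref{cor:block}). We use two results without proof, both of which
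are used in~\cite{CO25} as well: Dickson's Lemma and undecidability of
finiteness for lossy counter machines.

Several ingredients come from earlier work. The plan of taking $k+1$ words, each
breaking an increasing pattern at one place, and moving their runs onto a common
word is that of~\cite{CO25}; what is new is how the runs are moved and how they
are told apart. Pumping arguments with many independent blocks are also known
for finitely ambiguous weighted automata~\cite{CMMR}. The reversed encoding of
lossy runs and Claims~\ref{clm:vass} and~\ref{clm:finite} are, up to details,
from~\cite{AY22} and appear in~\cite{CO25} too. Least configurations enabling a
run are standard in backward coverability analysis~\cite{FS01}, and converging
sequences were applied to well-structured systems, for another purpose, by
Keskin and Meyer~\cite{KM23}.

\myparagraph{Organisation of the paper}
Section~\ref{sec:prelim} fixes the notation. Section~\ref{sec:tool} contains the
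lower bound on ambiguity, and Section~\ref{sec:main} derives
Theorem~\ref{thm:main} from it. Section~\ref{sec:future} mentions what the
method leaves open.

\section{Preliminaries}\label{sec:prelim}

\myparagraph{Basic notions}
We put $[a,b]=\{a,\ldots,b\}$ and $[b]=[1,b]$. Vectors are compared
coordinatewise. The number of occurrences of a letter $z$ in a word $w$ is
$|w|_z$.

\myparagraph{Vector Addition Systems with States}
A $d$-VASS $V$ consists of a finite alphabet $\Sigma$, a finite set of states
$Q$, a finite set of transitions contained in
$Q\times\Sigma\times\Z^d\times Q$, and finite sets of initial and final
configurations. As in~\cite{CO25}, there are no $\varepsilon$-transitions. A
\emph{configuration} $q(x)$ consists of $q\in Q$ and $x\in\N^d$, and its
\emph{norm} is the largest entry of $x$. We write $q(x)\le q'(x')$ if $q=q'$ and
$x\le x'$. A transition $(q,a,v,q')$ reads $a$; it can be fired from $q(x)$ if
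$x+v\ge0$, and then leads to $q'(x+v)$. A \emph{run} from a configuration $c$ is
a sequence of transitions which can be fired in turn, starting in $c$.

\myparagraph{Languages of VASSs}
A configuration is \emph{accepting} if it is greater than or equal to a final
one. Acceptance by states is the special case where all counters in the final
configurations are zero. A run is accepting if it leads from an initial
configuration to an accepting one, and $L(V)$ is the set of words read by such
runs. The VASS is \emph{$k$-ambiguous} if every word is read by at most $k$
accepting runs.

\myparagraph{Monotonicity and Dickson's Lemma}
We write $c\cov{w}c'$ if some run over $w$ leads from $c$ to a configuration
greater than or equal to $c'$. A run from $c$ can also be fired from any larger
configuration, and then has a larger result. Hence these arrows compose: if
$c\cov{u}c'\cov{v}c''$, then the concatenation of the two witnessing runs
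witnesses $c\cov{uv}c''$. By Dickson's Lemma~\cite{Dickson}, every set $X$ of
configurations has finitely many minimal elements, and each element of $X$ is
greater than or equal to one of them.

\section{A tool for bounding ambiguity from below}\label{sec:tool}

Throughout this section $V$ is an arbitrary VASS, and a \emph{sequence} is a
function $s\colon\N\to\Sigma^*$. Our goal is the following lemma.

\begin{lemma}\label{lem:ties}
Let $s_1,\ldots,s_\ell$ be sequences, let $P\subseteq[\ell-1]$, and put
$w(n_1,\ldots,n_\ell)=s_1(n_1)\cdots s_\ell(n_\ell)$. Suppose that
\begin{enumerate}
\item[(i)] $w(n_1,\ldots,n_\ell)\notin L(V)$ whenever $n_1<\cdots<n_\ell$;
\item[(ii)] $w(n_1,\ldots,n_\ell)\in L(V)$ whenever
  $n_1<\cdots<n_p=n_{p+1}<\cdots<n_\ell$ with $p\in P$.
\end{enumerate}
Then for some $n$ there are at least $|P|$ accepting runs over $w(n,\ldots,n)$.
\end{lemma}

We first note that it contains the ``dominating block'' lemma, to which the
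appendix of~\cite{CO25} is devoted. This corollary is not needed for
Theorem~\ref{thm:main}.

\begin{corollary}[{\cite[Section~3.1]{CO25}}]\label{cor:block}
Let $L$ be a language not using the letter $b$, and let
$f\colon L\to\N\cup\{\omega\}$ have supremum $\omega$. No $k$-ambiguous VASS
recognises the set of words $a^{n_1}b\cdots a^{n_{k+2}}bv$ with $v\in L$ such
that $n_{k+2}\ge f(v)$ or $n_i\ge n_{i+1}$ for some $i\in[k+1]$.
\end{corollary}

\begin{proof}
Let $s_i(n)=a^nb$ for $i\in[k+2]$, and let $s_{k+3}(n)$ be any $v\in L$ with
$f(v)\ge n$. Apply Lemma~\ref{lem:ties} with $P=[k+1]$.
\end{proof}

The idea behind Lemma~\ref{lem:ties} is as follows. For each $p\in P$ we find an
accepting run over $w(n,\ldots,n)$ which, at every border between factors except
the $p$-th, needs only bounded counter values in order to finish. If two of
these runs coincided, bounded values would suffice at all the borders. But for
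large $n$, bounded configurations cannot tell $s_i(n)$ from $s_i(n+i)$, so $V$
would accept a word with increasing indices.

Call a sequence $s$ \emph{convergent} if, for all configurations $c,c'$, the
truth value of $c\cov{s(n)}c'$ is eventually constant in $n$. Any finitely many
sequences can be made convergent by passing to a common subsequence. Indeed,
there are countably many triples $(s,c,c')$, so we can choose infinite sets
$N_0\supseteq N_1\supseteq\cdots$ such that the truth value for the $j$-th triple
is constant on $N_j$, and keep only indices $m_0<m_1<\cdots$ with $m_j\in N_j$.
For convergent sequences, increasing indices can be replaced by equal ones.

\begin{lemma}\label{lem:chain}
Let $s_1,\ldots,s_\ell$ be convergent sequences such that
$s_1(n_1)\cdots s_\ell(n_\ell)\in L(V)$ whenever $n_1<\cdots<n_\ell$. Then there
are configurations $c_0,\ldots,c_\ell$, with $c_0$ initial and $c_\ell$
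accepting, such that for all large $n$
\[
c_0\cov{s_1(n)}c_1\cov{s_2(n)}\cdots\cov{s_\ell(n)}c_\ell .
\]
\end{lemma}

\begin{proof}
Fix $i\in[\ell]$ and a configuration $c$. We show that every large enough $m$
has the following property:
\begin{equation}\label{eq:persist}
\text{for every $c'$, if $c\cov{s_i(m)}c'$, then $c\cov{s_i(n)}c'$ for all
large $n$.}
\end{equation}
Let $X$ be the set of those $c'$ for which $c\cov{s_i(n)}c'$ holds for only
finitely many $n$. Since $X$ has finitely many minimal elements, for large $m$
the relation $c\cov{s_i(m)}c'$ fails for all of them, and hence for all
$c'\in X$. For $c'\notin X$ the conclusion of~\eqref{eq:persist} holds by
convergence.

Now choose $n_1<\cdots<n_\ell$ from left to right. Only finitely many
configurations $c$ are reached from the initial ones by reading
$s_1(n_1)\cdots s_{i-1}(n_{i-1})$, and we take $n_i$ so large that $m=n_i$
satisfies~\eqref{eq:persist} for all of them. By assumption there is an
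accepting run over $s_1(n_1)\cdots s_\ell(n_\ell)$. Its configurations $c_i$
after the first $i$ factors are as required, by~\eqref{eq:persist}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:ties}]
Passing to a common subsequence preserves (i) and (ii). So we may assume that
all the $s_i$ are convergent, and so are the sequences
$n\mapsto s_p(n)s_{p+1}(n)$ for $p\in P$.

Let $p\in P$. By (ii), Lemma~\ref{lem:chain} applies to the $\ell-1$ sequences
obtained by merging $s_p$ with $s_{p+1}$. It gives configurations $c^p_i$ for
$i\in[0,\ell]\setminus\{p\}$, with $c^p_0$ initial and $c^p_\ell$ accepting,
such that for all large $n$
\begin{equation}\label{eq:chain}
c^p_0\cov{s_1(n)}\cdots\cov{s_{p-1}(n)}c^p_{p-1}
\cov{s_p(n)s_{p+1}(n)}c^p_{p+1}\cov{s_{p+2}(n)}\cdots\cov{s_\ell(n)}c^p_\ell .
\end{equation}
Let $B$ bound the norms of all the $c^p_i$; it does not depend on $n$. Fix $n$
so large that~\eqref{eq:chain} holds for every $p\in P$ and that, for all
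$i\in[\ell]$ and all configurations $c,c'$ of norm at most $2B$,
\begin{equation}\label{eq:shift}
c\cov{s_i(n)}c' \quad\text{implies}\quad c\cov{s_i(n+i)}c'.
\end{equation}
This is possible by convergence, as there are finitely many such $c,c'$. Let
$\rho_p$ be the concatenation of runs witnessing the arrows
in~\eqref{eq:chain}. It is an accepting run over $w(n,\ldots,n)$. We show that
the $\rho_p$ are pairwise different sequences of transitions.

Suppose that $p\ne r$ and $\rho_p=\rho_r=\pi_1\cdots\pi_\ell$, where $\pi_i$
reads $s_i(n)$. Every $i\in[0,\ell]$ differs from $p$ or from $r$, so the suffix
$\sigma_i=\pi_{i+1}\cdots\pi_\ell$ can be fired from $c^p_i$ or from $c^r_i$.
Thus no prefix of $\sigma_i$ decreases a counter by more than $B$. Let $e_i$ be
the least configuration from which $\sigma_i$ can be fired with a result greater
than or equal to $c^p_\ell$. This requirement fixes the state and puts a
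separate lower bound, at most $B+B$, on each counter. So $e_i$ exists and has
norm at most $2B$.

Clearly $e_0\le c^p_0$ and $e_\ell=c^p_\ell$. Firing $\pi_i$ from $e_{i-1}$
leads to a configuration which meets the requirement defining $e_i$, so
$e_{i-1}\cov{s_i(n)}e_i$. By~\eqref{eq:shift},
\[
c^p_0\ \ge\ e_0\cov{s_1(n+1)}e_1\cov{s_2(n+2)}\cdots
\cov{s_\ell(n+\ell)}e_\ell=c^p_\ell .
\]
Hence $V$ accepts $w(n+1,\ldots,n+\ell)$, which contradicts (i).
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

A \emph{lossy counter machine} (LCM) $M$ with $h$ counters has a finite set of
states, an initial state $q_0$ and a finite set $\Delta$ of rules. A rule
$t=(q,\delta,T,q')$ consists of two states, a vector $\delta\in\{-1,0,1\}^h$ and
a set $T\subseteq[h]$ of counters tested for zero. For $x,y\in\N^h$ there is a
step $q(x)\xrightarrow{t}q'(y)$ if
\[
x_j=0\text{ for all }j\in T \qquad\text{and}\qquad y\le x+\delta .
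\]
We say that $M$ is \emph{finite} if finitely many configurations are reachable
from $q_0(0)$. We reduce from the same problem as~\cite{AY22,CO25}.

\begin{theorem}[\cite{Mayr03,Sch10}; with zero initial counters, \cite{AY22}]
\label{thm:lcm}
It is undecidable whether a given LCM is finite.
\end{theorem}

Fix an LCM $M$. Let $Z=\{z_1,\ldots,z_h\}$ and $\Sigma=Z\cup\Delta\cup\{\#\}$.
A vector $x\in\N^h$ is written as the \emph{block}
$\code{x}=z_1^{x_1}\cdots z_h^{x_h}$. A run
$q_0(x^0)\xrightarrow{t_1}\cdots\xrightarrow{t_m}q_m(x^m)$ with $x^0=0$ and
$m\ge0$ is written backwards, as the word
\begin{equation}\label{eq:code}
\code{x^m}\,t_m\,\code{x^{m-1}}\cdots\code{x^1}\,t_1\,\code{x^0}\,\#.
\end{equation}
Let $R$ be the set of all these words, and let
\[
K=\Sigma^*\setminus R^* .
\]
The star provides arbitrarily many independent places for a tie. By the three
claims below, one can compute from $M$ a $1$-VASS for $K$, and $K\in\C$ if and
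only if $M$ is finite. Theorem~\ref{thm:main} then follows from
Theorem~\ref{thm:lcm}.

\begin{claim}\label{clm:vass}
A $1$-VASS accepting by states and recognising $K$ is computable from $M$.
\end{claim}

\begin{proof}
Let $E\supseteq R$ consist of the words of shape~\eqref{eq:code} which meet all
the conditions on a run except possibly the inequalities $y\le x+\delta$. That
is, $x^0=0$, the rules $t_1,\ldots,t_m$ form a path from the state $q_0$, and
each $x^{i-1}$ passes the zero tests of $t_i$. A finite automaton can check
this.

A \emph{violation} is a word $\alpha t\beta\gamma$, where $\alpha,\beta\in Z^*$,
$t=(q,\delta,T,q')\in\Delta$ and $\gamma\in\Delta\cup\{\#\}$, such that
$|\alpha|_{z_j}>|\beta|_{z_j}+\delta_j$ for some $j\in[h]$. If it is a factor of
a word in $E^*$, then $\beta$ is the whole block after $t$ and $\alpha$ is a
suffix of the block before $t$. So a word in $E^*$ lies outside $R^*$ exactly
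when it contains a violation. Hence $K$ is the union of the regular language
$\Sigma^*\setminus E^*$ and the set of words containing a violation.

A $1$-VASS for the latter set starts with counter zero, guesses $j$ and skips a
prefix. It adds $1$ for each $z_j$ in $\alpha$, subtracts $\delta_j+1\ge0$ on
$t$, subtracts $1$ for each $z_j$ in $\beta$, and on $\gamma$ enters a state
accepting every continuation. All additions precede all subtractions, so this
succeeds exactly when $|\alpha|_{z_j}\ge|\beta|_{z_j}+\delta_j+1$. The union is
obtained by a nondeterministic choice at the start.
\end{proof}

\begin{claim}\label{clm:finite}
If $M$ is finite, then $K$ is regular.
\end{claim}

\begin{proof}
Consider the finite graph of reachable configurations in which each step
$q(x)\xrightarrow{t}q'(y)$ gives an edge from $q'(y)$ to $q(x)$ labelled by
$\code{y}t$. The words of $R$ are exactly the labels of paths ending in
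$q_0(0)$, followed by $\#$. So $R$ is regular, and therefore so is $K$.
\end{proof}

\begin{claim}\label{clm:infinite}
If $M$ is not finite, then no boundedly-ambiguous VASS recognises $K$.
\end{claim}

\begin{proof}
Some counter $j$ takes arbitrarily large values. Consider a word
$\code{y}v\in R$ which encodes a run with last step
$q(x)\xrightarrow{t}q'(y)$, where $t=(q,\delta,T,q')$. This step may end in any
vector between $0$ and $x+\delta$, so $z_j^{a}v\in R$ if and only if
$a\le x_j+\delta_j$. This threshold is at least $y_j$, so it can be made
arbitrarily large. We can therefore choose such words $v(0),v(1),\ldots$ with
thresholds $b_0<b_1<\cdots$. For $u(n)=z_j^{b_n+1}$ we get
\[
u(n)\,v(n')\in R \iff n<n' .
\]
Each word $u(n)v(n')$, like each word of $R$, has a single $\#$, at its end.
Thus for every $k$,
\[
u(n_1)v(n_2)\cdots u(n_{2k+1})v(n_{2k+2})\in K
\iff n_p\ge n_{p+1}\text{ for some odd }p .
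\]
Apply Lemma~\ref{lem:ties} to the $2k+2$ sequences $u,v,\ldots,u,v$ and
$P=\{1,3,\ldots,2k+1\}$. It shows that every VASS recognising $K$ has at least
$k+1$ accepting runs over some word.
\end{proof}

\section{Future research}\label{sec:future}

\myparagraph{Boundedly-ambiguous inputs}
Czerwi\'nski and Orlikowski~\cite{CO25} ask whether one can decide if a given
$k$-ambiguous VASS has a $(k-1)$-ambiguous equivalent. Our reduction does not
answer this, because the $1$-VASS it produces need not be boundedly-ambiguous.
Lemma~\ref{lem:ties} gives a sufficient condition for a negative answer, and we
do not know whether that condition can be tested on $k$-ambiguous VASSs.

\myparagraph{Acceptance by configuration}
The proof of Lemma~\ref{lem:ties} relies on the set of accepting configurations
being upward-closed. Lower bounds on ambiguity for VASSs which must reach a
final configuration exactly would need a different argument.

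\end{document}
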